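\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}\numberwithin{equation}{section}
\newcommand{\Intro}[1]{{\small #1}\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Inverse limits of Hubbard trees]{Kneading sequences and topology of inverse limits of Hubbard trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The backward orbits on a quadratic Hubbard tree form a continuum, the \emph{inverse limit}, which is determined by the kneading sequence. The converse statement is the analogue for trees of Ingram's conjecture on tent maps. Baldwin proved it for a class of stars with periodic critical point.

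We prove it for all mixing Hubbard trees with at least one branch point: two such trees have homeomorphic inverse limits if and only if they have the same kneading sequence. The critical orbit is arbitrary, and the kneading sequence need not be admissible.

Together with known results on the interval, this classifies the inverse limits of all mixing postcritically finite quadratic Hubbard trees. In particular, complex admissibility is a topological invariant of the inverse limit.
\end{abstract}

\maketitle

\section{Introduction}

A non-invertible dynamical system becomes invertible when points are replaced by backward orbits. For a map of a tree, the result is a continuum called the \emph{inverse limit}. One may ask how much of the dynamics can be read off from the topology of this continuum, once the shift map and the projections have been forgotten.

We study this question for the trees that Douady and Hubbard \cite{DH} associated to quadratic polynomials. Bruin and Schleicher \cite{BS} reconstructed such a tree, with all its branch points, from its kneading sequence, and they determined which kneading sequences come from polynomials. In particular, the kneading sequence determines the inverse limit. Our main result, Theorem~\ref{ThmMain}, is the converse: \emph{if a mixing Hubbard tree has a branch point, then the topology of its inverse limit determines its kneading sequence.} The critical orbit may be periodic, preperiodic or infinite, and it may be dense. Mixing is a condition of non-renormalizability; for tent maps it says that the slope exceeds $\sqrt2$.

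For the interval, the question goes back to Ingram, who conjectured that tent maps of $[0,1]$ with different slopes have different inverse limits. Barge, Bruin and \v Stimac \cite{BBS} proved this, using a ray that lies outside of the core. The Hubbard tree of a tent map is the core itself. For cores, the conjecture was proved by Kailhofer \cite{Ka} and \v Stimac \cite{St} for finite critical orbits, by Bruin and \v Stimac \cite{BSt} for Fibonacci-like maps, and by Anu\v si\'c, Bruin and \v Cin\v c \cite{ABC} for non-recurrent critical points. Baldwin \cite{Ba2} took up the generalization to trees and proved it for a class of tentlike maps of stars with periodic critical point. Hamilton \cite{Ha} studied asymptotic arc components as possible invariants in the periodic case.

Trees present a difficulty that the interval does not have. A mixing tent map is determined by its slope, but different Hubbard trees can have the same entropy. So the whole kneading sequence has to be recovered.

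The proof has three parts. First, the periodic branch points single out finitely many rays in the inverse limit; distinguished points of this kind were used for Markov maps in \cite{BJV}. Second, we show that long arcs which are folded in approximately the same way are folded in exactly the same way. Rescaling a homeomorphism then yields a linear map between the rays that respects all folding patterns. This is a version of Moss\'e's recognizability \cite{Mo} that needs no Markov partition. It uses an idea from \cite{BBS}, namely to compose an approximate reflection with an exact one. Linearization by rescaling is known for tiling spaces \cite{Kw}. Third, we show that the group of these linear maps contains the shift as a distinguished conjugacy class, and we read off the kneading sequence.

We prove nothing new about trees that are arcs, and we do not treat renormalizable or infinite trees.

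Section~\ref{SecTrees} introduces the trees, their inverse limits and the rays. Section~\ref{SecRecognition} is about approximate and exact folding patterns. In Section~\ref{SecSymmetries} we pass from homeomorphisms to linear symmetries, and Section~\ref{SecKneading} recovers the kneading sequence.

\section{Hubbard Trees and Inverse Limits}
\label{SecTrees}

\Intro{We define Hubbard trees without assuming a finite critical orbit, and we describe the part of the inverse limit that comes from the branch points.}

\begin{defi}[Mixing Hubbard Tree]
A \emph{Hubbard tree} is a finite tree $T$ with a continuous surjection $f\colon T\to T$ and a \emph{critical point} $c$ with the following properties:
\begin{enumerate}
\item $T\setminus\{c\}$ has two components, $f$ is injective on the closure of each, and $f$ is not locally injective at $c$;
\item every endpoint of $T$ is one of the \emph{postcritical points} $c_j=f^j(c)$, $j\ge1$.
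\end{enumerate}
It is \emph{mixing} if every arc is mapped onto $T$ by some iterate of $f$, and $T$ has a length metric in which $f$ multiplies lengths by a constant $s>1$.

The \emph{kneading sequence} $\nu=\nu_1\nu_2\dots$ has $\nu_j=\star$ if $c_j=c$; otherwise $\nu_j=1$ if $c_j$ is on the same side of $c$ as $c_1$, and $\nu_j=0$ if it is not.
\end{defi}

The condition on the metric can always be achieved by a conjugation when the first condition for mixing holds \cite{BdC}. Mixing trees with the same kneading sequence are conjugate \cite{Ba1}. From now on all Hubbard trees are mixing. We write $|J|$ for the length of an arc and $D$ for the diameter of $T$. By compactness, for every $r>0$ there is an $m(r)$ such that $f^{m(r)}$ maps every arc of length $r$ onto $T$.

Branch points map to branch points, so they are periodic or preperiodic and never precritical. If the critical orbit is finite, we call its points and the branch points \emph{marked}, and the components of the rest of $T$ \emph{edges}. In this case, an equivalence class of trees in the sense of \cite{BS} has a mixing representative if its transition matrix is primitive. All representatives have the same inverse limit, because a homeomorphism that respects the marked points can be lifted inductively, edge by edge.

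\begin{lemma}[Counting Preimages]
\label{LemCount}
There is a function $\eta$ on $T$, bounded above and below by positive constants, such that for every arc $J$
\[
s^{-n}\,\#\bigl(J\cap f^{-n}(x)\bigr)\longrightarrow |J|\,\eta(x),
\]
uniformly for $x$ outside a countable set. The number of points at which $f^n$ is not locally injective is $O(s^n)$.
\end{lemma}

\begin{proof}
Cutting $T$ into intervals turns $f$ into a piecewise linear expanding interval map with the covering property. The first claim is the convergence of its transfer operator on functions of bounded variation \cite{HK,Li}. Applying it at points close to $c$ gives $\#f^{-n}(c)=O(s^n)$, and the second claim follows by summation.
\end{proof}

A path in $T$ is \emph{regular} if it has constant speed and is locally injective except at finitely many \emph{turning points}, at which its value is postcritical. The image of an arc under $f^n$ is a regular path.

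\begin{lemma}[Paths with the Same Image]
\label{LemPaths}
Suppose that $T$ has a branch point, and let $u,v$ be regular paths on a compact interval with $f\circ u=f\circ v$.
\begin{enumerate}
\item If $c$ is not periodic, then either $u=v$, or $u$ and $v$ agree at only finitely many parameters. If $u$ covers $T$, then $u=v$.
\item If $c$ is periodic, then $u=v$ except on an initial and a terminal part, each of length at most $D$ in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths are at $c$ at the same parameters. Between two such parameters they are either equal or on opposite sides of $c$.

(1) Neither path turns at $c$, so both change sides there. Hence the same alternative holds throughout. The two halves of $T$ cannot both map onto $T$, since each would then contain as many branch points as $T$. So there is a non-empty open set of points $x$ with $f^{-1}(f(x))=\{x\}$. While $u$ is in this set, $u=v$.

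(2) Consider an interval on which the paths are on opposite sides. If one of them turns there, so does the other. This gives two different postcritical points with the same image, which is impossible. So $u$ is injective on the closure of this interval, and it cannot be at $c$ at both ends.
\end{proof}

The \emph{inverse limit} of $(T,f)$ is
\[
X=\{(x_0,x_1,\dots)\in T^{\mathbb N}: f(x_{n+1})=x_n\},
\]
with the shift $\sigma(x)_n=f(x_n)$. A \emph{vertex} is a point $v\in X$ all of whose coordinates are branch points. Vertices correspond bijectively to the periodic branch points of $T$.

\begin{defi}[Stars and Rays]
The \emph{star} of a vertex $v$ is the set of $x\in X$ with $d(x_n,v_n)\to0$, equipped with the metric $d(x,y)=\lim s^nd(x_n,y_n)$. Let $\cL$ be the disjoint union of all stars. Define $\Psi_n\colon\cL\to T$ by $\Psi_n(x)=x_n$ for $n\ge0$, and $\Psi_n=f^{-n}\circ\Psi_0$ for $n<0$.
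\end{defi}

Near a periodic branch point, $f$ is a similarity onto a neighborhood of the image. So a star consists of isometric copies of $[0,\infty)$, its \emph{rays}, one for each arm of the branch point. On a given ball in a star, $\Psi_n$ is a similarity for all large $n$. Each $\Psi_n$ maps arcs to regular paths of speed $s^{-n}$, and maps each ray onto $T$. The shift acts on $\cL$ as a similarity of ratio $s$, and
\[
\Psi_n\circ\sigma=f\circ\Psi_n=\Psi_{n-1}.
\]
Objects associated to a second tree $T'$ carry primes.

\begin{lemma}[Homeomorphisms Preserve Stars]
\label{LemStars}
Every homeomorphism $h\colon X\to X'$ restricts to a homeomorphism $\cL\to\cL'$ for the metrics just defined. In particular, if $T$ has a branch point, then so does $T'$.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be a proper subcontinuum with projections $Y_n\subset T$. Then $\operatorname{diam}Y_n\to0$, since otherwise mixing gives $Y_n=T$ for all $n$. So if $Y$ contains a vertex, it lies in a ball of its star. Conversely, closed balls around a vertex are proper subcontinua.

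It remains to characterize vertices topologically. Each vertex is the center of a simple triod. Let $Y$ be any simple triod that is a proper subcontinuum. It is not an inverse limit of arcs, so for all large $n$ the small tree $Y_n$ contains a branch point of $T$, and only one. These points define a vertex in $Y$. Thus $Y$ lies in a ball of a star, and its center is the vertex.
\end{proof}

From now on all trees have a branch point.

\section{Recognition of Folding Patterns}
\label{SecRecognition}

\Intro{Two arcs whose images under a high iterate are close as paths must in the limit be identified by some iterate. Most of the work is needed for a recurrent critical point, where turning points can lie arbitrarily close to each other.}

\begin{defi}[Matched Arcs and Exact Pairs]
Two oriented arcs $A,B\subset T$ are \emph{$(\eps,N)$-matched} if there is an orientation preserving homeomorphism $\ph\colon A\to B$ with $d(f^N(\ph(x)),f^N(x))\le\eps$ for all $x\in A$.

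A \emph{pair of length $r>0$} consists of two isometric embeddings $\alpha,\beta\colon[0,r]\to T$. It is \emph{exact} if $f^j\circ\alpha=f^j\circ\beta$ for some $j\ge0$.
\end{defi}

Distances and limits of pairs of oriented arcs are measured at the four endpoints. On a subarc $I\subset A$, the path $f^N$ has length $s^N|I|$ and consists of $O(s^N)$ injective pieces. On each piece, the matched path is at most $2\eps$ shorter. By symmetry,
\begin{equation}
\label{EqLength}
\bigl|\,|\ph(I)|-|I|\,\bigr|\le C\eps ,
\end{equation}
where $C$ depends only on $T$. So if matched arcs converge to non-degenerate arcs as $\eps\to0$, then the matchings converge to an isometry, and the limit is a pair.

\begin{prop}[Recognition]
\label{PropRecognition}
Let $\eps_i\to0$ and $N_i\to\infty$. If $(\eps_i,N_i)$-matched arcs converge to a pair of length $r$, then its restriction to every compact subinterval of $(0,r)$ is exact.
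\end{prop}

\begin{proof}[Proof if $c$ is periodic]
Apart from its two ends, the image of an arc under $f^{N_i}$ is a sequence of full edges. Suppose that $\eps_i$ is less than a quarter of the length of the shortest edge. While one of two matched paths crosses the middle half of an edge, the other one is crossing the same edge in the same direction. So both paths run through the same sequence of edges, apart from the ends. After shortening the arcs by $O(s^{-N_i})$, they form a pair that is identified by $f^{N_i}$.

Now apply Lemma~\ref{LemPaths}~(2) repeatedly. For each $j\le N_i$, the pair is identified by $f^j$ after a further shortening by at most $D\sum_{n\ge j}s^{-n}$ at both ends. Let $i\to\infty$ and then $j\to\infty$.
\end{proof}

For the rest of this section, $c$ is not periodic. By Lemma~\ref{LemPaths}~(1), every exact pair of length at least $r$ is identified by $f^{m(r)}$. So these pairs form a closed set.

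A pair is a \emph{translation of size $a>0$} if it has the form $(\alpha(t),\alpha(t+a))$ for an isometric embedding $\alpha$ of $[0,r+a]$. The map $f^{m(r)}$ is injective on a subarc of definite length of any arc of length $r$. Hence there is an $a(r)>0$ such that
\begin{equation}
\label{EqTranslation}
\text{exact translations of length at least $r$ have size at least $a(r)$.}
\end{equation}

Let $R(\rho)=\inf\{j\ge1:d(c_j,c)\le\rho\}$, which tends to $\infty$ as $\rho\to0$. Fix $\ell_0>0$ so small that $s^{R(10\ell_0)}\ge100$, and that the ball of radius $10\ell_0$ around $c$ is an interval on which $f$ identifies symmetric points. If $c$ is not recurrent, we also require $R(10\ell_0)=\infty$.

\begin{lemma}[Large Branches]
\label{LemBranches}
There is a function $K\colon(0,\ell_0]\to[1,\infty)$, with $s^{R(4\rho)}/K(\rho)\to\infty$ as $\rho\to0$, that has the following property. Every arc of length $\rho\le\ell_0$ has a subarc of length at least $\rho/K(\rho)$ which some iterate of $f$ maps injectively onto an arc of length $\ell_0$.
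\end{lemma}

\begin{proof}
Iterate the arc. Whenever $c$ is an interior point, cut the arc at $c$ and discard the shorter part. Let $j=R(4\rho)$ and $\delta=\inf\{d(c_i,c):1\le i<j\}$, so that $\delta\ge4\rho$. We claim that at least a quarter of the arc survives until its length reaches $\min(\ell_0,\delta/2)$.

Count time from the first cut, and let $L\ge\rho/2$ be the length that is kept then. At time $pj$, let $x_p$ be the distance of the arc from $c$ plus the total length discarded after time $0$, rescaled to time $pj$. Thus $x_0=0$. Suppose that $x_p\le Ls^{pj}/10$. At the times $pj+i$ with $0<i<j$, every point of the arc is closer to $c_i$ than twice the length of the arc. So there is no cut as long as this length is less than $\delta/2$. If $j=\infty$, this proves the claim.

At time $(p+1)j$, the end of the arc that was closest to $c$ at time $pj$ has distance at most $s^jd+4\rho$ from $c$, where $d$ was its previous distance. A cut removes only the part between this end and $c$. Hence $x_{p+1}\le s^jx_p+4\rho$. This gives $x_{p+1}\le4\rho s^{(p+1)j}/99\le Ls^{(p+1)j}/10$, and the claim follows.

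If the new length $\rho'$ is less than $\ell_0$, then $R(4\rho')<j$, and we repeat the argument. Let $k(\rho)$ be the number of values of $R$ on $[4\rho,10\ell_0]$. We reach length $\ell_0$ after at most $k(\rho)$ rounds, so we may take $K(\rho)=s\,4^{k(\rho)}$.

If $c$ is not recurrent, then $k(\rho)=1$ and $R(4\rho)=\infty$. If $c$ is recurrent, then the differences between consecutive values of $R$ tend to $\infty$, since a difference $g$ that occurs infinitely often would give $c_g=c$. Hence $k(\rho)=o(R(4\rho))$.
\end{proof}

We now fix some constants. Let
\[
a_*=\min\bigl(\ell_0/4,\ a(\ell_0/2)/2\bigr),\qquad K_1(\rho)=2\ell_0K(\rho)/a_* ,
\]
and choose $n_0$ with $s^{n_0}\ge8$. Choose $\ell<\ell_0/8$ so small that
\begin{equation}
\label{EqEll}
s^{R(4\rho)}>2K_1(\rho)\quad\text{for all }\rho\le2\ell ,
\end{equation}
and that the first $n_0$ images of any arc through $c$ of length at most $\ell$ avoid $c$. Put $\Lambda=2\ell_0K(\ell/2)/\ell$, and choose $\theta>0$ with
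\[
12\theta<\ell,\qquad 2\theta(\Lambda+1)<\min\bigl(a(\ell/2),\ell/2\bigr),\qquad 3\theta sK_1(2\ell)<\ell .
\]

Call a family $\cA$ of pairs \emph{stable} if it is invariant under the following operations:
\begin{itemize}
\item exchanging the two arcs, reversing both, or restricting both;
\item applying $f$ and reparametrizing, if $f$ is injective on both arcs;
\item replacing $(\alpha,\beta)$ by $(\alpha,\gamma)$, if $(\beta,\gamma)$ is exact.
\end{itemize}
We never compose two pairs of $\cA$ with each other. This is important, because it would increase the error in a matching.

\begin{lemma}[Almost Exact Families Are Exact]
\label{LemStable}
Suppose that in a stable family $\cA$, every pair of length greater than $\ell$ is within distance $\theta$ of an exact pair. Then all pairs in $\cA$ are exact.
\end{lemma}

\begin{proof}
\emph{Step 1: a pair $(\alpha,\beta)\in\cA$ of length $r>\ell$ is exact on $[3\theta,r-3\theta]$.}
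Arcs in a tree with nearby endpoints coincide away from their ends. So there is a $b$ with $|b|\le2\theta$ such that $(\alpha(t),\beta(t+b))$ is exact on this interval.

If $b\ne0$, then $\cA$ contains a translation of length at least $\ell/2$ and size at most $2\theta$. Lemma~\ref{LemBranches}, applied to a subarc of length $\ell/2$, turns it into a translation in $\cA$ along an arc of length $\ell_0$. Its size is multiplied by a factor between $2$ and $\Lambda$. Repeating this, we find a translation in $\cA$ of length greater than $\ell$ whose size is in $(2\theta,2\theta\Lambda]$. By the previous paragraph, there is then an exact translation of length at least $\ell/2$ with size in $(0,2\theta(\Lambda+1)]$. This contradicts \eqref{EqTranslation}.

\emph{Step 2: a translation in $\cA$ of length $\rho\le\ell_0$ has size greater than $2\rho/K_1(\rho)$.}
Otherwise, Lemma~\ref{LemBranches} gives a translation in $\cA$ of length at least $3\ell_0/4$ and size at most $a_*$. By Step~1 it is exact on an interval of length $\ell_0/2$, which contradicts \eqref{EqTranslation}.

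\emph{Step 3: if the two arcs of a pair in $\cA$ start in different arms of the same point $y$, then $y$ is precritical.}
Suppose not. Let $r$ be the length of the pair, and put
\[
d_n=d(f^n(y),c)>0,\qquad r_0=\min(r,2\ell),\qquad r_{n+1}=\min(2\ell,\,sr_n,\,sd_n).
\]
The $n$-th image of the restriction to $[0,r_ns^{-n}]$ is a pair in $\cA$ of length $r_n$. Its arcs start in different arms of $f^n(y)$.

Call $n$ a \emph{cut} if $d_n<r_n$. At a cut, the two arcs form an interval around $f^n(y)$ in the symmetric neighborhood of $c$. Reflecting one of them in $c$ gives a translation in $\cA$ of length $r_n$ and size $2d_n$. So $d_n>r_n/K_1(r_n)$ by Step~2.

Let $n+i$ be the next cut, and suppose that $s^id_n\le2r_n$. Then
\[
d(c_i,c)\le s^id_n+d_{n+i}\le2s^id_n\le4r_n ,
\]
so $i\ge R(4r_n)$. By \eqref{EqEll} this gives $s^id_n>2r_n$, a contradiction. Therefore $r_{n+i}\ge\min(2r_n,2\ell)$.

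It follows that $r_n=2\ell$ for infinitely many $n$, and that two consecutive such times $n<n'$ satisfy $s^{n'-n}\le sK_1(2\ell)$. For each of them, Step~1 shows that the original pair is exact on $s^{-n}[3\theta,2\ell-3\theta]$. By the choice of $\theta$, consecutive intervals of this kind overlap, so they cover some interval $(0,t]$. By Lemma~\ref{LemPaths}~(1), one and the same iterate identifies the two arcs on all of them. This iterate is not locally injective at $y$, so $y$ is precritical after all.

\emph{Step 4: every pair $(\alpha,\beta)\in\cA$ is exact.}
Iterate the pair, and discard the shorter part whenever $c$ is an interior point of one of the arcs. While the length is at most $\ell$, each arc is cut at most once in $n_0$ steps. So the length eventually exceeds $\ell$. By Step~1, there is a $j$ with $f^j\circ\alpha=f^j\circ\beta$ on a non-degenerate interval. Take this interval maximal, with $j$ fixed.

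Suppose that it ends at an interior parameter. Just beyond this parameter, the images under $f^j$ form a pair in $\cA$ whose arcs start in different arms of one point. By Step~3, a later iterate identifies these arms. So $(\alpha,\beta)$ is exact on a larger interval. By Lemma~\ref{LemPaths}~(1), $f^j$ identifies the arcs on this larger interval as well, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRecognition} if $c$ is not periodic]
Given sequences $\eps_i\to0$ and $N_i\to\infty$, let $\cA$ consist of the pairs which, for some $j\ge1$ and along some subsequence, are limits of $(\eps_i,N_i-j)$-matched arcs. This family is stable. Indeed, by \eqref{EqLength} the approximating arcs can be shortened slightly so that they lie in the limiting arcs. Then each of the three operations can be applied to them without changing $\eps_i$.

Let $(\alpha,\beta)$ be a limit of $(\eps_i,N_i)$-matched arcs. It splits into at most three pieces on which $f$ is injective on both arcs, and the images of these pieces are in $\cA$. So $(\alpha,\beta)$ is exact whenever $\cA$ satisfies the hypothesis of Lemma~\ref{LemStable}.

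Call two arcs \emph{bad} if the first has length at least $\ell$ and they have distance greater than $\theta$ from every exact pair. It suffices to find an $\eps>0$ such that $(\eps,N)$-matched arcs are never bad, for any $N\ge0$. For then the hypothesis holds for all sequences.

Suppose that there is no such $\eps$. For $\eps_i=1/i$, choose bad $(\eps_i,N_i)$-matched arcs with $N_i$ minimal. A subsequence converges to a pair $(\alpha,\beta)$ that is not exact. Then $N_i\to\infty$ along this subsequence, since a bounded $N_i$ would give an exact limit. By minimality, $(\eps_i,N_i-j)$-matched arcs are not bad for $j\ge1$. So the associated family $\cA$ satisfies the hypothesis of Lemma~\ref{LemStable}, and $(\alpha,\beta)$ is exact. This is a contradiction.
\end{proof}

\section{Symmetries of the Rays}
\label{SecSymmetries}

\Intro{We describe a structure on $\cL$ that records which arcs are eventually identified, but not when. We show that this structure depends only on the topology of $X$.}

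\begin{defi}[Equivalences and Symmetries]
An \emph{equivalence} is an isometry $\ph$ between open arcs in $\cL$ such that near every point, $\Psi_n\circ\ph=\Psi_n$ for some $n\in\Z$.

A \emph{symmetry} $\Phi\colon\cL\to\cL'$ is a bijection that maps stars to stars, multiplies all distances by one constant (its \emph{ratio}), and conjugates the set of equivalences of $\cL$ onto that of $\cL'$.
\end{defi}

The symmetries of $\cL$ to itself form a group $\cG$, which contains $\sigma$. The normal subgroup $\cK$ of symmetries with ratio $1$ is finite, because its elements are determined by how they permute the rays.

A point $x\in\cL$ is a \emph{center} if $\Psi_l(x)=c$ for some $l$, and the largest such $l$ is its \emph{level}. The path $\Psi_n$ turns exactly at the centers of level greater than $n$. So $x$ is a center if and only if the reflection in $x$ is an equivalence near $x$. Two centers are in the same \emph{class} if an equivalence sends one to the other. Symmetries thus preserve centers and permute classes. The shift raises levels by $1$, and every ray contains centers of all levels.

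At a center of level $l>n$, the path $\Psi_n$ turns at $c_{l-n}$, in an arm that depends only on $l-n$. This has the following consequences:
\begin{itemize}
\item if the critical orbit is infinite, then the classes are the levels;
\item if it is finite, then there are finitely many classes;
\item if $c$ has period $N$, then the classes are the levels modulo $N$.
\end{itemize}

\begin{prop}[Homeomorphisms Yield Symmetries]
\label{PropLinear}
If $X$ and $X'$ are homeomorphic, then there is a symmetry $\cL\to\cL'$.
\end{prop}

\begin{proof}
Let $h\colon X\to X'$ be a homeomorphism, and restrict it to $\cL$ by Lemma~\ref{LemStars}. The inclusion $\cL\to X$ is uniformly continuous. So for every $\eps>0$ there is a $\delta>0$ such that $\Psi'_0\circ h$ maps arcs of length $\delta$ to sets of diameter at most $\eps$. Subdivide an arc $I\subset\cL$ into such pieces, and also at the turning points of $\Psi_0'\circ h$. This gives
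\begin{equation}
\label{EqCoarse}
|h(I)|\le\eps\bigl(1+|I|/\delta+t(I)\bigr),
\end{equation}
where $t(I)$ is the number of turning points of $\Psi'_0$ on $h(I)$. By Lemma~\ref{LemCount}, $\Psi'_0$ has $O(1+r)$ turning points within distance $r$ of the vertices. For an arc $I$ starting at a vertex and a small fixed $\eps$, we conclude that $|h(I)|=O(1+|I|)$.

For $m\ge0$ choose $m'$ with $(s')^{m'}\le s^m<(s')^{m'+1}$, and let
\[
h_m=(\sigma')^{-m'}\circ h\circ\sigma^m .
\]
For arcs $J$ in a fixed bounded set, \eqref{EqCoarse} gives $|h_m(J)|\le C\eps(1+|J|/\delta)$, with $C$ independent of $m$ and $\eps$. So the $h_m$ are locally bounded and equicontinuous. The same holds for their inverses. Hence a subsequence converges locally uniformly to a homeomorphism $\Phi\colon\cL\to\cL'$.

Let $\ph\colon J_1\to J_2$ be an isometry of compact arcs with $\Psi_n\circ\ph=\Psi_n$. For $x\in J_1$, the points $\sigma^m(x)$ and $\sigma^m(\ph(x))$ have the same coordinates up to index $n+m$. Their images under $h$ are therefore $\eps_m$-close in the zeroth coordinate, where $\eps_m\to0$ uniformly in $x$. Fix $M$ so that $\Psi'_M$ is a similarity on balls that contain all arcs $h_m(J_1)$ and $h_m(J_2)$. Then $\Psi'_M(h_m(J_1))$ and $\Psi'_M(h_m(J_2))$ are $(\eps_m,M+m')$-matched. By \eqref{EqLength} and Proposition~\ref{PropRecognition}, $\Phi\circ\ph\circ\Phi^{-1}$ is an isometry, and it is an equivalence on the interior of its domain. The same argument applies to $\Phi^{-1}$.

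It remains to show that $\Phi$ is a similarity. The non-atomic measure $\mu(E)=|\Phi(E)|$ on $\cL$ is invariant under equivalences. So its images under the injective branches of $\Psi_n$ fit together to a finite non-atomic measure $\mu_n$ on $T$. By Lemma~\ref{LemCount}, every compact arc $J\subset\cL$ satisfies
\[
\mu(J)=\int\#\bigl(J\cap\Psi_n^{-1}(x)\bigr)\,d\mu_n(x)=(1+o(1))\,|J|\,s^{-n}\!\int\eta\,d\mu_n
\]
as $n\to-\infty$. Hence $\mu(J)/|J|$ is independent of $J$.
\end{proof}

\begin{lemma}[Isometries That Preserve Classes]
\label{LemIdentity}
If $g\in\cK$ preserves every class, then $g$ is the identity.
\end{lemma}

\begin{proof}
Let $x$ be a center. Some equivalence sends $x$ to $g(x)$. Near $x$, it agrees with $g$ up to the reflection in $x$. So $g$ is an equivalence on an arc $I$ around $x$. Choose $n$ with $\Psi_n(I)=T$.

Consider a ray with vertex $v$. The path $\Psi_n|_I$ passes through the branch point $\Psi_n(v)$, between the arm that corresponds to this ray and some other arm. So a subarc of $I$ is equivalent to an arc $J$ through $v$ that contains the beginning of the ray. Since $g$ is a symmetry, $g|_J$ is an equivalence as well. But different vertices, and different rays at one vertex, have different germs under every $\Psi_m$. So $g$ fixes the ray.
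\end{proof}

For finite critical orbits, the length of an equivalence tells approximately when it takes effect.

\begin{lemma}[Long Equivalences Take Effect Early]
\label{LemDepth}
If the critical orbit is finite, then there is a constant $C$ with the following property. Let $\ph$ be an equivalence on an arc of length $2\rho$ with midpoint $x$, and let $s^n\le\rho/C$. Then $\Psi_n\circ\ph=\Psi_n$ near $x$. If $c$ is not periodic, this holds on the entire arc.
\end{lemma}

\begin{proof}
On every compact subarc, the equality holds for some index. We raise this index step by step, using Lemma~\ref{LemPaths}. If $c$ is periodic, we lose at most $D\sum_{i\le n}s^i$ at either end.

If $c$ is not periodic, choose $M$ such that $f^M$ maps every edge onto $T$. For $C$ large, $\Psi_{n+M}$ runs through a full edge on every arc of length $\rho$. So $\Psi_i$ maps such an arc onto $T$ for all $i\le n$, and nothing is lost.
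\end{proof}

\begin{lemma}[Factoring One Projection Through Another]
\label{LemFactor}
Let $\Phi\colon\cL\to\cL'$ be a symmetry between trees with finite critical orbits. Suppose that $c$ is periodic or that $c'$ is not periodic. Then there is a constant $C$ such that whenever $(s')^m\le s^n/C$, there is a continuous map $G\colon T\to T'$ with
\[
\Psi'_m\circ\Phi=G\circ\Psi_n .
\]
\end{lemma}

\begin{proof}
It suffices to construct $G$ on each edge. The resulting maps are Lipschitz, and they agree at a marked point for any two arms between which $\Psi_n$ passes. These passages connect all arms, because a single ray covers $T$.

So let $x,y\in\cL$ have the same image under $\Psi_n$ in an edge. They lie in arcs $I_x,I_y$ that $\Psi_n$ maps bijectively onto this edge, and there is an equivalence $I_x\to I_y$ that sends $x$ to $y$. If $c'$ is not periodic, then Lemma~\ref{LemDepth} for $T'$ gives the claim.

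Now let both critical points be periodic. Choose $n_1$ such that within $n_1$ steps, every marked point of $T$ has passed through $c$ or reached a periodic branch point. Let $\rho$ be $s^{n-n_1}$ times the length of the shortest edge. If $x$ has distance at least $\rho/2$ from the ends of $I_x$, then Lemma~\ref{LemDepth} applies again. Otherwise, let $x_0$ and $y_0$ be the nearby corresponding ends of $I_x$ and $I_y$.

If $\Psi_n(x_0)$ is postcritical, then $\Psi_{n-n_1}$ turns at both $x_0$ and $y_0$ within the same edge. So the equivalence extends to the $\rho$-neighborhood of $x_0$. If $\Psi_n(x_0)$ is a branch point, then arcs of radius $\rho$ around $x_0$ and $y_0$ are equivalent to arcs through one and the same vertex, and these equivalences send $x$ and $y$ to the same point. In both cases, Lemma~\ref{LemDepth} for $T'$ gives $\Psi'_m(\Phi(x))=\Psi'_m(\Phi(y))$.
\end{proof}

\section{Recovering the Kneading Sequence}
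\label{SecKneading}

\Intro{A symmetry need not commute with the shifts. We first treat those that do (Proposition~\ref{PropCommute}). A counting argument in the finite group $\cK$ then reduces the general case to this one.}

\begin{theo}[The Inverse Limit Determines the Kneading Sequence]
\label{ThmMain}
Let $(T,f)$ and $(T',f')$ be mixing Hubbard trees, and suppose that $T$ has a branch point. Then their inverse limits are homeomorphic if and only if they have the same kneading sequence.
\end{theo}

The proof will be given after the following proposition.

\begin{prop}[Symmetries That Commute with the Shift]
\label{PropCommute}
Let $\Phi\colon\cL\to\cL'$ be a symmetry with $\Phi\circ\sigma=\sigma'\circ\Phi$. Then $\nu=\nu'$. If the two trees coincide, then $\Phi$ is a power of $\sigma$.
\end{prop}

The two trees have the same number of classes, so their critical orbits are both infinite or both finite. We distinguish three cases.

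\begin{proof}[Proof for infinite critical orbits]
The classes are the levels. After composing $\Phi$ with a power of $\sigma$, we may thus assume that it preserves levels. On one ray, choose a center of level $1$ and a center of level $j\ge1$. Their images under $\Psi_0$ are $c_1$ and $c_j$, and $\Psi_0$ changes sides exactly at the centers of level $0$. So $\nu_j=1$ if and only if there is an even number of centers of level $0$ between the two. Hence $\nu=\nu'$.

If the trees coincide, then $\Phi$ preserves the least distance between a vertex and a center of level $0$. So its ratio is $1$, and it is the identity by Lemma~\ref{LemIdentity}.
\end{proof}

\begin{proof}[Proof for finite critical orbits, not both periodic]
We may assume that $c'$ is not periodic. By Lemma~\ref{LemFactor}, there are $m$ and $G\colon T\to T'$ with $\Psi'_m\circ\Phi=G\circ\Psi_0$. The map $G$ is surjective and multiplies lengths by a fixed multiple of $(s')^{-m}$. So we can take $m$ maximal. Since $\Phi$ commutes with the shifts,
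\begin{equation}
\label{EqSemi}
\Psi'_{m+j}\circ\Phi=G\circ\Psi_j\quad(j\in\Z),\qquad G\circ f=f'\circ G .
\end{equation}
Let $A$ be the finite set of points at which $G$ is not locally injective. We show that $A$ is empty.

By \eqref{EqSemi}, $f$ maps $A\setminus\{c\}$ into $A$. Periodic branch points are not in $A$, because $\Psi'_m\circ\Phi$ is injective near vertices. So $A$ contains no branch points at all. Thus a point $w\in A$ has two arms, and $\Psi_0$ passes from one to the other at some $x\in\cL$. The path $\Psi'_m\circ\Phi$ turns at $x$, so $\Phi(x)$ and $x$ are centers. It follows that $G(w)$ is postcritical and $w$ is precritical.

By maximality of $m$ and \eqref{EqSemi}, $G$ does not factor through $f$. So there are points $y,\hat y$ with $f(y)=f(\hat y)$ and $G(y)\ne G(\hat y)$. The images of the arcs $[c,y]$ and $[c,\hat y]$ under $G$ are different regular paths with the same image under $f'$. By Lemma~\ref{LemPaths}~(1), they agree at only finitely many parameters. Hence $c\notin A$. So $A$ is forward invariant, consists of precritical points and does not contain $c$. Therefore it is empty.

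A locally injective surjection between trees is a homeomorphism. So $G$ is a conjugacy, and $\nu=\nu'$. If the trees coincide, then $G$ fixes all endpoints and is a similarity, so it is the identity. Then \eqref{EqSemi} says that $\Phi=\sigma^m$.
\end{proof}

\begin{proof}[Proof for periodic critical points]
Both critical points have the same period $N$. Label the classes by $\Z/N$, and read the indices of $\nu$ modulo $N$. Both sides of $c$ contain endpoints of $T$, so both symbols $0$ and $1$ occur in $\nu$, and $N\ge3$. After composing with a power of $\sigma$, we may assume that $\Phi$ preserves labels. Let $\cG_0\subset\cG$ be the subgroup that preserves all classes. It contains $\sigma^N$.

\emph{Step 1: projections and their folds.}
A \emph{projection} is a map $\Psi_n\circ g$ or $\Psi'_n\circ\Phi\circ g$ with $g\in\cG_0$. All turning points of class $i$ of a projection $P$ have the same image $y_i(P)$. For example, $y_i(\Psi_n)=c_{i-n}$. By Lemma~\ref{LemFactor}, any two projections factor through a third one.

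Suppose that $Q=G\circ P$ for projections $P$ and $Q$. Then $G(y_i(P))=y_i(Q)$. By Lemma~\ref{LemFactor} again, there are maps $G^+$ and $G^-$ of the same kind for which $G\circ G^+$ and $G^-\circ G$ are iterates of $f$ or $f'$. So $G$ is locally injective except at finitely many precritical points, its \emph{folds}. The projection $P$ passes through each fold $p$ at some center. The class $i$ of this center depends only on $p$; we call it the class of $p$. We have $G(p)=y_i(Q)$. If $y_i(P)$ is a fold, then its class is $i$.

\emph{Step 2: an invariant of three classes.}
Fix a set $I$ of three classes, and let $W$ be the free product of three groups of order two, with generators $x_i$ for $i\in I$. Let $u_G$ be a locally constant $W$-valued function on the complement of the folds of $G$, such that $u_G$ is multiplied on the right by $x_i$ across each fold of class $i\in I$ and is unchanged across other folds. It is unique up to a constant left factor. Define an endomorphism of $W$, up to conjugation, by
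\[
G_*(x_i)=U_i\,x_i\,U_i^{-1},
\]
where $U_i$ is the value of $u_G$ near $y_i(P)$. If there are two such values, they give the same result.

For a composition $H\circ G$ we can take
\[
u_{H\circ G}=H_*(u_G)\cdot(u_H\circ G).
\]
To see this, consider first a fold of $G$ of class $i\in I$. On both sides of it, $u_H\circ G$ has the same value $U$, and $H_*(x_i)U=Ux_i$. So the right hand side is multiplied by $x_i$, as required. Across other folds of $G$ it does not change. Where $G$ passes through a fold of $H$, only the second factor changes, and in the required way. It follows that $(H\circ G)_*=H_*\circ G_*$ up to conjugation.

For $\Psi_{n-1}=f\circ\Psi_n$, the only fold is $c$, and it has class $i\equiv n$. The endomorphism $f_*$ is inner unless $I=\{i,j,k\}$ with $\nu_{j-i}\ne\nu_{k-i}$. In that case it conjugates one of $x_j,x_k$ by $x_i$ and fixes the other generators. So $f_*$ and $f'_*$ are automorphisms. Using $G^+$ and $G^-$, we see that every $G_*$ is an automorphism.

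The words of even length in $W$ form a free group of rank two. Let $\vartheta(Q,P)\in\mathrm{PGL}_2(\Z)$ be the action of $G_*$ on its abelianization. This is unaffected by conjugation. Since $G_*$ sends each generator to a conjugate of itself, $\vartheta(Q,P)$ lies in the congruence subgroup of level two. That subgroup is the free product $\Gamma$ of three groups of order two, generated by the reflections in the sides of an ideal triangle. These reflections $\tau_i$, $i\in I$, are the images of the three non-inner automorphisms just described. In a suitable basis they are
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}1&2\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}-1&0\\2&1\end{pmatrix}.
\]

Using common refinements, $\vartheta$ extends to all pairs of projections, with
\[
\vartheta(P_3,P_2)\,\vartheta(P_2,P_1)=\vartheta(P_3,P_1),\qquad
\vartheta(Q\circ g,P\circ g)=\vartheta(Q,P)
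\]
for $g\in\cG_0$. So $\Theta(g)=\vartheta(\Psi_0\circ g,\Psi_0)$ defines a homomorphism $\cG_0\to\Gamma$. The element $w=\Theta(\sigma^N)=\vartheta(\Psi_{-N},\Psi_0)$ is a product of \emph{distinct} generators. For $I=\{i,j,k\}$, it contains $\tau_i$ if and only if $\nu_{j-i}\ne\nu_{k-i}$.

\emph{Step 3: the kneading sequences agree.}
Let $w'$ be the corresponding element for $T'$. Since $\Phi$ commutes with the shifts, $w'=\vartheta(Q\circ\sigma^N,Q)$ for $Q=\Psi'_0\circ\Phi$. So $w'$ is conjugate to $w$ in $\Gamma$, by $\vartheta(Q,\Psi_0)$. In particular, both contain the same generators. Taking $I=\{0,j,k\}$, we find that $\nu_j=\nu_k$ if and only if $\nu'_j=\nu'_k$. Since $\nu_1=\nu'_1=1$, we get $\nu=\nu'$.

\emph{Step 4: for some $I$, the word $w$ has at least two letters.}
Otherwise, looking at $I=\{0,j,k\}$ for non-zero $j$ and $k$, we obtain
\begin{equation}
\label{EqLetters}
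\nu_j\ne\nu_k\quad\Longrightarrow\quad\nu_{k-j}=\nu_{-j}.
\end{equation}
Suppose that $\nu_{-k}\ne\nu_k$ for some $k$. If $mk\ne0$ and $\nu_{mk}=\nu_k$, then $mk\ne-k$. So $(m+1)k\ne0$, and \eqref{EqLetters}, applied to $-k$ and $mk$, gives $\nu_{(m+1)k}=\nu_k$. By induction no positive multiple of $k$ vanishes in $\Z/N$, which is absurd. Hence $\nu_{-k}=\nu_k$ for all $k$. Now choose $j,k$ with $\nu_j\ne\nu_k$. Then \eqref{EqLetters} gives $\nu_j=\nu_{k-j}=\nu_{j-k}=\nu_k$, a contradiction.

\emph{Step 5: $\cG_0$ is generated by $\sigma^N$.}
For a center $x$, let $|x|$ be its distance from the vertex. Consider the centers $x$ for which the reflection in $x$ is an equivalence on an arc of radius $\delta|x|$. This set is invariant under $\cG$, and it is non-empty for small $\delta>0$. By Lemma~\ref{LemDepth}, it has only finitely many points with $|x|$ in a given compact subset of $(0,\infty)$. So the ratios of symmetries form a discrete group. By Lemma~\ref{LemIdentity}, $\cG_0$ is therefore infinite cyclic.

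Choose $I$ as in Step~4. A product of two or three distinct generators is not a proper power in $\Gamma$. Since $\Theta(\sigma^N)$ is such a product, $\sigma^N$ generates $\cG_0$. If the trees coincide, then $\Phi\in\cG_0$, so it is a power of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Trees with the same kneading sequence are conjugate, so their inverse limits are homeomorphic. Conversely, suppose that $X$ and $X'$ are homeomorphic. Then $T'$ has a branch point by Lemma~\ref{LemStars}, and there is a symmetry $\Phi\colon\cL\to\cL'$ by Proposition~\ref{PropLinear}.

By Proposition~\ref{PropCommute}, the centralizer of $\sigma$ in $\cG$ is $\langle\sigma\rangle$, which meets $\cK$ trivially. So the map $k\mapsto k\sigma k^{-1}$ from $\cK$ to the coset $\cK\sigma$ is injective. As $\cK$ is finite, it is bijective. In other words, every symmetry of ratio $s$ is conjugate to $\sigma$ by an element of $\cK$.

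For any $g\in\cG$, we thus have $g\sigma g^{-1}=k\sigma k^{-1}$ with $k\in\cK$, and so $k^{-1}g\in\langle\sigma\rangle$. Hence the group of ratios of $\cG$ is generated by $s$. Similarly, the group of ratios of $\cG'=\Phi\cG\Phi^{-1}$ is generated by $s'$. Therefore $s=s'$.

Now $\Phi^{-1}\sigma'\Phi$ has ratio $s$, so it equals $k\sigma k^{-1}$ for some $k\in\cK$. The symmetry $\Phi\circ k$ commutes with the shifts, and Proposition~\ref{PropCommute} gives $\nu=\nu'$.
\end{proof}

\begin{coro}[Postcritically Finite Hubbard Trees]
\label{CorFinite}
Two mixing Hubbard trees with finite critical orbits have homeomorphic inverse limits if and only if they have the same kneading sequence.
\end{coro}

\begin{proof}
If one of the trees has a branch point, this is Theorem~\ref{ThmMain}. Otherwise both are cores of tent maps with slopes in $(\sqrt2,2]$ and finite critical orbits. Such cores have homeomorphic inverse limits only if the slopes agree \cite{Ka,St}.
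\end{proof}

Bruin and Schleicher \cite{BS} call a periodic branch point \emph{tame} if its first return map permutes the arms transitively, and \emph{evil} otherwise. They show that a tree with periodic critical point comes from a quadratic polynomial exactly when it has no evil branch point. The star of a vertex shows only the number of arms, so it looks the same in both cases. The inverse limit as a whole tells them apart.

\begin{coro}[Admissibility Is a Topological Invariant]
The inverse limit of a mixing Hubbard tree with an evil branch point is not homeomorphic to that of any mixing Hubbard tree without one.
\end{coro}

\begin{proof}
By Theorem~\ref{ThmMain}, the two trees would have the same kneading sequence, so they would be conjugate.
\end{proof}

\end{document}
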